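\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{cor}[thm]{Corollary}
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{que}[thm]{Question}

 \newcommand{\R}{\mathbb R}

\begin{document}

\title[A lower bound for maximal knotless graphs]{A short proof of a lower bound for maximal knotless graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A maximal knotless graph has a knotless embedding in $\R^3$, but has none once any missing edge is added. Eakins, Fleming, and Mattman proved that such a graph has $|E| \geq \frac74|V|$ when $|V| \geq 5$. We give a short, self-contained proof, consisting of one topological lemma and a local count of degrees. The argument yields the stronger bound $|E| \geq 2|V|$.
\end{abstract}

\maketitle

\section{Introduction}

The order of a maximal planar graph determines its size: if $|V| \geq 3$, there are $3|V|-6$ edges. For graphs in space there is no such formula, and one asks how sparse an edge maximal graph can be. Aires \cite{A} showed that a {\em maximal linkless} (or {\em maxnil}) graph of order at least five has at least $2|V|$ edges, and Naimi, Pavelescu, and Pavelescu \cite{NPP} found maxnil graphs with fewer than $\frac{25}{12}|V|$.

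Eakins, Fleming, and Mattman \cite{EFM} took up the same problem for knots. An embedding of a graph in $\R^3$ is {\em knotless} if all of its cycles are unknots. A graph with such an embedding is {\em nIK} (not intrinsically knotted). A nIK graph is {\em maximal knotless}, or {\em maxnik}, if it is not a proper subgraph of a nIK graph on the same vertices. Alongside constructions and a classification of small examples, which we do not revisit, they prove that a maxnik graph with $|V| \geq 5$ has $|E| \geq \frac74|V|$ \cite[Theorem 4.2]{EFM}. We know of no other proof of this bound, and of no earlier improvement.

The difficulty lies in the vertices of degree three. Aires deletes such a vertex and applies induction, but, as noted in \cite{EFM}, his argument does not carry over, because a $Y\nabla$ move can destroy intrinsic knotting \cite{FN}. The proof in \cite{EFM} first shows that maxnik graphs are $2$-connected and that degree three vertices lie in $4$-cliques. It then splits the vertices into three classes, builds an auxiliary graph by deleting edges and moving vertices between classes, and estimates the average degree of each component of that graph.

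In Section~\ref{sec:double}, we show that a vertex of degree at most three in a nIK graph can be doubled, and its neighborhood completed to a clique, without forcing a knot. This is the only topological argument we need.

In Section~\ref{sec:bound}, we deduce that $|E| \geq 2|V|$. The use of a smallest counterexample, and the removal of its degree two vertices, follow \cite{A} and \cite{EFM}. The new step is to delete a degree three vertex and then recover it by doubling one of its {\em neighbors}. This shows that all of its neighbors have degree at least five, and the bound follows from a single discharging rule. Neither $2$-connectivity nor an auxiliary graph is required.

\section{Doubling a vertex of small degree}
\label{sec:double}

Graphs are finite and simple, and embeddings are tame. We write $N(u)$ for the set of neighbors of $u$ and put $N[u] = N(u) \cup \{u\}$. It is immediate from the definition that subgraphs and subdivisions of nIK graphs are nIK.

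To {\em double} a vertex $u$ is to add a new vertex $v$, together with all the edges needed to make $N[u] \cup \{v\}$ a clique. The lemma below is a variation on the familiar argument, going back to Sachs \cite{S} for links, that replaces a $Y$ by a triangle drawn close to it. It could also be derived from the way Mattman and Pavelescu glue knotless embeddings along a $3$-cut \cite[Section 4]{MP}. We give a direct proof.

\begin{lem}
\label{lem:double}
If $H$ is nIK and $u$ is a vertex of degree at most three, then the graph obtained by doubling $u$ is nIK.
\end{lem}

\begin{proof}
Take a knotless embedding of $H$. After an isotopy that shortens the edges at $u$, we may assume that they are radii of a ball $B$ centered at $u$, and that $H$ meets $B$ nowhere else. Let $S$ be the boundary sphere. Place the new vertex $v$ on $S$ and let $uv$ be a radius. The other new edges join points of $N(u) \cup \{v\}$. There are at most four such points and $K_4$ is planar, so we can draw these edges on $S$ without crossings. Note that the cone from $u$ over any arc in $S$ is a disk.

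Let $c$ be a cycle that uses a new edge. If $c \subset B$, then either $c$ lies on $S$, or it consists of an arc in $S$ and two radii, and bounds the cone over that arc. In both cases $c$ is an unknot.

Otherwise, the edges of $c$ in $B$ form disjoint paths with ends in $N(u)$. As $|N(u)| \leq 3$, there is just one such path $P$, with ends $x$ and $y$, say. If $P$ avoids $u$, slide it across its cone onto the path $x,u,y$. If $P$ contains $u$, then it consists of an arc in $S$ starting at $x$, two radii, and a disjoint arc in $S$ ending at $y$, where either arc may be a single point. Slide the two halves of $P$ across the cones over these arcs onto the radii $xu$ and $uy$. Each cone meets $c$ only in the part being moved. So $c$ is isotopic to the cycle obtained by replacing $P$ with $x,u,y$. That is a cycle of $H$, and hence an unknot.
\end{proof}

Parts (1) and (2) of the following corollary are also used in \cite[Section 4]{EFM}. Here they are special cases of the lemma.

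\begin{cor}
\label{cor:small}
\leavevmode
\begin{enumerate}
\item If $v$ has degree at most three in a maxnik graph, then $N[v]$ is a clique.
\item A nIK graph remains nIK when a new vertex is joined to both ends of an edge.
\item The graph $K_5$ is nIK.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), double $v$ and delete the new vertex. The result is nIK, so by maximality no edge has been added. For (2), subdivide the edge $xy$ with a vertex $w$, double $w$, and delete the vertex created by doubling. This restores $xy$ and leaves $w$ joined to $x$ and $y$. For (3), double a vertex of the planar graph $K_4$.
\end{proof}

\section{A lower bound on the size of maxnik graphs}
\label{sec:bound}

\begin{thm}
\label{thm:bound}
Every maxnik graph of order at least five satisfies $|E| \geq 2|V|$. In particular, it satisfies $|E| \geq \frac74|V|$.
\end{thm}

\begin{proof}
Let $G$ be a counterexample of least order $n$. Since $K_5$ is nIK, it is the only maxnik graph of order five, and so $n \geq 6$. Also, $G$ is connected, since an edge added between two components would lie on no cycle. If $\deg(v) \geq 2$, then the nIK graph $G \setminus v$ has fewer than $2(n-1)$ edges, and by the choice of $n$ it is not maxnik. For each such $v$, fix an edge $e_v$ missing from $G \setminus v$ such that $(G \setminus v) + e_v$ is nIK.

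\smallskip
{\em Every vertex has degree at least three.} If $v$ has only one neighbor $x$, let $y$ be another neighbor of $x$. Corollary~\ref{cor:small}(2), applied to the edge $xy$ of $G \setminus v$, shows that $G + vy$ is nIK. If $v$ has exactly two neighbors, they are adjacent by Corollary~\ref{cor:small}(1). Then Corollary~\ref{cor:small}(2), applied to $(G \setminus v) + e_v$, shows that $G + e_v$ is nIK. Both conclusions contradict the maximality of $G$.

\smallskip
{\em If $\deg(v) = 3$, then every neighbor $u$ of $v$ has degree at least five.} Suppose not, and let
\[
H = \begin{cases}
G \setminus v & \text{if } \deg(u) = 4, \\
(G \setminus v) + e_v & \text{if } \deg(u) = 3.
\end{cases}
\]
Then $H$ is nIK and $u$ has degree at most three in $H$. Double $u$ in $H$, naming the new vertex $v$. By Lemma~\ref{lem:double}, this gives a nIK graph $G'$ on the vertices of $G$. Since $N_G[v]$ is a clique, $N_G(v) \subseteq N_H[u]$, and so $G'$ contains $G$. But $G' \neq G$: in the first case $v$ has degree four in $G'$, and in the second $G'$ contains $e_v$. Again this contradicts maximality.

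\smallskip
Now give each vertex a charge equal to its degree, and have it pass $\frac13$ to each of its neighbors of degree three. A vertex of degree three passes nothing and ends with charge $4$. Suppose $u$ has degree $d$ and is adjacent to a vertex $v$ of degree three. Then $d \geq 5$. The other two neighbors of $v$ are adjacent to $u$ and also have degree at least five, so $u$ ends with at least
\[
d - \frac{d-2}{3} = \frac{2d+2}{3} \geq 4.
\]
Every remaining vertex keeps its original charge, which is at least $4$. The total charge is $2|E|$, so $2|E| \geq 4n$, and $G$ is not a counterexample.
\end{proof}

Equality holds for $K_5$, and $K_4$ shows that the hypothesis on the order is needed. In the other direction, there are arbitrarily large maxnik graphs with $|E| < \frac52|V|$ \cite[Theorem 4.3]{EFM}. Theorem~\ref{thm:bound} thus narrows the gap in \cite[Question 4.4]{EFM}, which asks for the least size of a maxnik graph of given order, but leaves the following part of it open.

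\begin{que}
Is there a constant $c > 2$ such that $|E| \geq c|V|$ for all maxnik graphs of sufficiently large order?
\end{que}

\end{document}
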